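\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\vol}{vol}

\title[Finite generation by lifting monomials]
{Finite generation of adjoint rings by lifting monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

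\begin{document}

\begin{abstract}
We give a short proof that adjoint rings with big boundaries are finitely
generated, and hence that so is the log canonical ring of a log smooth
projective klt pair. The main step shows that a restricted adjoint ring is
spanned by monomials whose exponents form a finitely generated monoid.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the following theorem.

\begin{theorem}\label{t_main}
Let $X$ be a smooth complex projective variety, and let $\Delta$ be a
$\Q$-divisor on $X$ with simple normal crossing support and with
coefficients in $[0,1)$.

Then $R(X,K_X+\Delta)=\bigoplus_{m\ge0}H^0(X,\lfloor m(K_X+\Delta)\rfloor)$
is a finitely generated $\mathbb C$-algebra.
\end{theorem}

The theorem is due to Birkar, Cascini, Hacon and M\textsuperscript{c}Kernan
\cite{BCHM10,HM10}, who obtained it from the Minimal Model Program. See
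\cite{BP09} for a reorganisation of their proof, and \cite{Siu08} for an
analytic approach. Lazi\'c \cite{Laz09} found a direct induction on the
dimension, which Cascini and Lazi\'c simplified in \cite{CL12a}. Theirs is
the simplest earlier proof that we know, and the closest to ours. We keep its
outline and replace its two hardest parts.

The first part is the finite generation of the restriction of an adjoint ring
to a boundary divisor $S$. Each nonzero graded piece of the restricted ring
is the space of sections of an adjoint divisor on $S$, whose boundary depends
on the degree. In \cite[\S4]{CL12a} this dependence is shown to be rational
piecewise affine, by means of asymptotic fixed parts, a sharp lifting theorem
and a delicate approximation argument. We do not study the dependence at all.
We fix generators of one ring on $S$ in which all these spaces occur, and ask
which monomials in the generators lift to $X$. Their exponents form a monoid.
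One application of vanishing shows that this monoid contains every lattice
point close to one of its rays, and Dirichlet's approximation theorem then
shows that it is finitely generated. To our knowledge, this argument is new.

The second part is the non-vanishing theorem, together with the polyhedrality
of the set of pseudo-effective adjoint divisors. In \cite[\S5]{CL12a} each of
the two needs its own construction of a boundary divisor, and the second also
needs a limiting argument. We obtain both from one construction, which is
applied only to effective $\Q$-divisors.

Here are the statements which make up the induction. Let $\Omega$ be a
reduced simple normal crossing (snc) divisor on a smooth projective variety
$X$ of dimension $n$. Call a $\Q$-divisor $D$ \emph{$\Omega$-adjoint} if
$D-K_X-B$ is ample for some $\Q$-divisor $B$ with $0\le B\le\Omega$. If $S$
is a component of $\Omega$ and we can choose $S\le B\le\Omega$, call $D$
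\emph{$(\Omega,S)$-adjoint}. The remaining notation is explained in Section
\ref{s_prelim}.

\begin{theorema}\label{t_A}
Let $D_1,\dots,D_k$ be $\Omega$-adjoint divisors on $X$.

Then the ring $R(X;D_1,\dots,D_k)$ is finitely generated.
\end{theorema}

\begin{theorema}\label{t_B}
Let $D_1,\dots,D_k$ be $\Omega$-adjoint divisors on $X$.

Then
\[
\textstyle\mathcal E=\{\tau\in\R_+^k\mid \sum\tau_i=1\text{ and }
\sum\tau_iD_i\text{ is pseudo-effective}\}
\]
is a rational polytope, possibly empty, and $\sum\tau_iD_i$ is
$\Q$-effective for every rational $\tau\in\mathcal E$.
\end{theorema}

\begin{theorema}\label{t_C}
Let $L_1,\dots,L_k$ be integral divisors on $X$, each of which is a positive
rational multiple of an $(\Omega,S)$-adjoint divisor.

Then the restricted ring $\res_SR(X;L_1,\dots,L_k)$ is finitely generated.
\end{theorema}

Theorems \ref{t_A} and \ref{t_B} contain the theorems of the same names in
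\cite{CL12a}. With a subscript indicating the dimension, we prove
\[
\mathrm A_{n-1}\Longrightarrow\mathrm C_n,\qquad
\mathrm C_n\Longrightarrow\mathrm B_n,\qquad
\mathrm B_n+\mathrm C_n\Longrightarrow\mathrm A_n.
\]
Beyond textbook material, the induction uses resolution of singularities,
Kawamata--Viehweg vanishing, and the first properties of the
Nakayama--Zariski decomposition. As in \cite{BCHM10,CL12a}, a theorem of
Fujino and Mori reduces Theorem \ref{t_main} to the case where $K_X+\Delta$
is big. Everything that we borrow from \cite{CL12a} or \cite{HM10} is proved
here in full.

Section \ref{s_prelim} collects the preliminaries. Lemma \ref{l_monoid},
which is our only use of Diophantine approximation, is a version for monoids
of the criterion for rational polytopes in \cite[\S3]{CL12b}. The idea of
combining such approximation with a saturation property that comes from
vanishing is Shokurov's \cite{Sho03}; see \cite{Amb05} for the toric case.

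In Section \ref{s_lifting} we prove the lifting theorem of Hacon and
M\textsuperscript{c}Kernan \cite{HM10}, of which we need only the basic form.
The method goes back to \cite{Siu98,Kaw99}, and we follow the version in
\cite[\S3]{CL12a}. The difference is that we carry the fixed part through the
induction, so that no linear system has to be resolved.

Section \ref{s_restricted} proves Theorem \ref{t_C} by the monomial argument
described above.

Section \ref{s_effective} proves Theorem \ref{t_B}. The use of Euler
characteristics and of a divisor with a point of high multiplicity comes from
Shokurov \cite{Sho85}. The division into two cases according to the
Nakayama--Zariski decomposition is taken from \cite{BCHM10,Pau08,CL12a}.

Section \ref{s_finite} closes the induction and deduces Theorem
\ref{t_main}. The argument there is Lazi\'c's construction \cite{Laz09}, as
presented in \cite{Cor11} and \cite[\S6]{CL12a}, and we claim no novelty for
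it.

\section{Preliminary results}\label{s_prelim}

\subsection{Notation and conventions}
Varieties are complex, smooth and projective unless stated otherwise. The
sets $\N$, $\Q_+$ and $\R_+$ contain $0$, and $\|\cdot\|$ is the sup-norm.
Given divisors $D_1,\dots,D_k$ and $d\in\R^k$, we write
\[
\textstyle D(d)=\sum d_iD_i\qquad\text{and}\qquad |d|=\sum d_i,
\]
and likewise for sequences denoted by other letters. We write $D=D^+-D^-$,
where $D^+$ and $D^-$ are effective with no common component, and
$D\wedge D'$ for the coefficientwise minimum. A $\Q$-divisor is
\emph{$\Q$-effective} if it is $\Q$-linearly equivalent to an effective
$\Q$-divisor.

A \emph{pair} $(X,B)$ is a variety with an effective $\Q$-divisor. For a
birational morphism $f\colon Y\to X$, define $B_Y$ by
\[
K_Y+B_Y=f^*(K_X+B),\qquad f_*B_Y=B.
\]
The pair is \emph{klt} if the coefficients of every $B_Y$ are smaller than
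$1$, and this can be tested on one log resolution. Thus the klt condition is
preserved by convex combinations and by adding a small multiple of an
effective divisor. By Bertini's theorem it is also preserved by adding $tW$,
where $0\le t<1$ and $W$ is a general member of a basepoint free linear
system.

Our log resolutions $f\colon Y\to X$ are compositions of blow-ups with smooth
centres. Hence, given finitely many ample $\R$-divisors $A_i$ on $X$, there
are arbitrarily small exceptional $\Q$-divisors $H\ge0$ such that every
$f^*A_i-H$ is ample.

\begin{theorem}[Kawamata--Viehweg, see {\cite[\S2.5]{KM98}}]\label{t_kv}
Let $M$ be an integral divisor on $Y$, and let $C$ be a $\Q$-divisor with snc
support such that $\lfloor C\rfloor=0$ and $M-K_Y-C$ is nef and big. Then
$H^i(Y,M)=0$ for all $i>0$.
\end{theorem}

Being $\Omega$-adjoint, or $(\Omega,S)$-adjoint, is a numerical property, and
it is preserved by rational convex combinations. Since ampleness is an open
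condition, the divisor $B$ in the definition can be chosen with
$\lfloor B\rfloor=0$, respectively $\lfloor B\rfloor=S$. The next two lemmas
are well known; for the second, compare \cite[Proposition 2.36]{KM98}.

\begin{lemma}\label{l_pullback}
Let $(X,B)$ be klt and let $D$ be a $\Q$-divisor with $D-K_X-B$ ample. Let
$f\colon Y\to X$ be a log resolution, and let $\Omega$ be a reduced snc
divisor on $Y$ containing $\Exc f$ and $f^{-1}(\Supp B)$. Then $f^*D+E$ is
$\Omega$-adjoint for some exceptional $\Q$-divisor $E\ge0$.
\end{lemma}
\begin{proof}
Choose an exceptional $H\ge0$ such that $f^*(D-K_X-B)-H$ is ample and
$C=B_Y+H$ has coefficients smaller than $1$. This ample divisor equals
$(f^*D+C^-)-K_Y-C^+$, so we can take $E=C^-$.
\end{proof}

\begin{lemma}\label{l_disjoint}
Let $(X,S+B)$ be a pair with snc support, where $S\not\subseteq\Supp B$ is a
prime divisor and $\lfloor B\rfloor=0$. Then it has a log resolution
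$f\colon Y\to X$ such that $f^*S$ is the strict transform of $S$ and the
components of $B_Y^+$ are pairwise disjoint.
\end{lemma}
\begin{proof}
Start with $Y=X$. Among the pairs of components of $B_Y^+$ which meet, choose
one whose coefficients $b_1,b_2$ have the largest sum, and blow up its
intersection. By the snc condition, no component of the centre lies in a
third component of the total transform of $S+B$. So the pullback of $S$
remains its strict transform, and the new exceptional divisors have
coefficient $b_1+b_2-1$. The chosen pair no longer meets, and each new pair
has a sum of the form $(b_1+b_2-1)+b_3<b_1+b_2$. The sums are positive and
have bounded denominators, so the process stops.
\end{proof}

\subsection{Convex geometry and Diophantine approximation}
Recall Gordan's lemma: the lattice points of a rational polyhedral cone form
a finitely generated monoid. Recall also Dirichlet's theorem: for every
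$x\in\R^\ell$ and $\varepsilon>0$ there are an integer $q\ge1$ and
$b\in\Z^\ell$ with $\|b-qx\|<\varepsilon$.

\begin{lemma}\label{l_monoid}
Let $\mathcal M\subseteq\N^\ell$ be a submonoid and let $0<\varepsilon<1$.
Assume that $\mathcal M$ contains every $a\in\N^\ell$ such that
$\|a-tc\|<\varepsilon$ for some $c\in\mathcal M$ and $t\in\Q_+$.

Then $\mathcal M$ is finitely generated.
\end{lemma}
\begin{proof}
The monoid is generated by those nonzero elements which are not sums of two
nonzero elements. Suppose that $a_1,a_2,\dots$ are infinitely many distinct
such elements. Then $\|a_i\|\to\infty$, and we may assume that $a_i/\|a_i\|$
converges to a point $x$. Take $q$ and $b$ as in Dirichlet's theorem. Then
$b\ne0$, because $\|qx\|\ge1$. Put $t_i=q/\|a_i\|$. For $i\gg0$ we have
$t_i<1$, $a_i\neq b$ and
\[
\|b-t_ia_i\|=\|(a_i-b)-(1-t_i)a_i\|<\varepsilon .
\]
Since $\varepsilon<1$, both $b$ and $a_i-b$ lie in $\N^\ell$, and therefore
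in $\mathcal M$. This contradicts the choice of $a_i$.
\end{proof}

\subsection{Nakayama--Zariski decomposition}
For a big $\Q$-divisor $D$, let $N_\sigma(D)$ be the limit of
$\frac1m\Fix|mD|$ as $m$ becomes more and more divisible. For a
pseudo-effective $\R$-divisor $D$, let $N_\sigma(D)$ be the coefficientwise
limit of $N_\sigma(D+A)$, where $A$ is ample, $D+A$ is a $\Q$-divisor, and
the class of $A$ tends to $0$. The following facts are in
\cite[\S III.1]{Nak04}.

\begin{lemma}\label{l_sigma}
Let $D$ be a pseudo-effective $\R$-divisor.
\begin{enumerate}[(i)]
\item $N_\sigma(D)$ is a well-defined effective $\R$-divisor with finitely
many components, and $D-N_\sigma(D)$ is pseudo-effective.
\item Each coefficient of $N_\sigma(D)$ is a lower semicontinuous function of
the numerical class of $D$.
\item $N_\sigma(tD+A)\le tN_\sigma(D)$ if $t>0$ and $A$ is an ample
$\R$-divisor.
\end{enumerate}
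\end{lemma}

\subsection{Divisorial rings}
For $\Q$-divisors $D_1,\dots,D_k$ on $X$, put
\[
R(X;D_1,\dots,D_k)=\bigoplus_{d\in\N^k}H^0(X,\lfloor D(d)\rfloor).
\]
Let $S\subseteq X$ be a smooth prime divisor. For an integral divisor $L$,
let $\res_SH^0(X,L)$ be the image of $H^0(X,L)\to H^0(S,L_{|S})$. For
integral divisors $L_1,\dots,L_k$, put
\[
\res_SR(X;L_1,\dots,L_k)=\bigoplus_{d\in\N^k}\res_SH^0(X,L(d)).
\]
Both rings are integral domains.

\begin{lemma}\label{l_graded}
Let $R$ be an $\N^k$-graded $\mathbb C$-algebra.
\begin{enumerate}[(i)]
\item If $R$ is finitely generated and $\pi\colon\N^l\to\N^k$ is additive,
then $\bigoplus_{d\in\N^l}R_{\pi(d)}$ is finitely generated.
\item If $R$ is a domain and $R'=\bigoplus_{d}R_{(q_1d_1,\dots,q_kd_k)}$ is
finitely generated for some positive integers $q_i$, then $R$ is finitely
generated.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), let $r_1,\dots,r_\ell$ be homogeneous generators of $R$. The ring in
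question is spanned by the monomials $r^a$, placed in degree $d$, where
$(a,d)\in\N^\ell\times\N^l$ and $\sum a_j\deg r_j=\pi(d)$. These pairs form a
finitely generated monoid by Gordan's lemma.

For (ii), sorting degrees by their residues modulo $(q_1,\dots,q_k)$ writes
$R$ as a finite direct sum of $R'$-modules. If $s\ne0$ lies in one summand,
then multiplication by $s^{q_1\cdots q_k-1}$ embeds that summand in the
Noetherian ring $R'$. So $R$ is a finite $R'$-module.
\end{proof}

\begin{remark}\label{r_rings}
By Lemma \ref{l_graded}, the finite generation of $R(X;D_1,\dots,D_k)$ is
unaffected if we replace each $D_i$ by a positive rational multiple or by a
$\Q$-linearly equivalent divisor. It is also unaffected if we replace $X$ and
$D_i$ by $Y$ and $f^*D_i+E_i$, where $f\colon Y\to X$ is birational and the
$E_i\ge0$ are exceptional. The same holds for restricted rings of integral
divisors, with $S$ replaced by its strict transform.

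Further, let $\Lambda$ be a monoid with generators
$\lambda_1,\dots,\lambda_l$, and let $\lambda\mapsto D_\lambda$ be an
additive map to $\Q$-divisors. Then
$\bigoplus_{\lambda\in\Lambda}H^0(X,\lfloor D_\lambda\rfloor)$ is a quotient
of $R(X;D_{\lambda_1},\dots,D_{\lambda_l})$, and similarly for restricted
rings.
\end{remark}

The last result of this section is needed only at the end of the paper, and
only when $K_X+\Delta$ is not big.

\begin{theorem}[Fujino--Mori]\label{t_fm}
Let $(X,\Delta)$ be a klt pair such that $K_X+\Delta$ is $\Q$-effective. Then
there are a klt pair $(Y,\Gamma)$ with $K_Y+\Gamma$ big, and positive
integers $p$ and $q$, such that
$R(X,p(K_X+\Delta))\simeq R(Y,q(K_Y+\Gamma))$.
\end{theorem}
\begin{proof}
This is \cite[Theorem 5.2]{FM00}, where $Y$ may be singular. To make it
smooth, pass to a projective log resolution $Y'$ with the boundary
$\Gamma_{Y'}^+$.
\end{proof}

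\section{Lifting sections}\label{s_lifting}

Let $S\subseteq X$ be a smooth prime divisor and let $L$ be an integral
divisor on $X$. We say that $Z\in|L_{|S}|$ \emph{lifts} if $Z=G_{|S}$ for
some $G\in|L|$ with $S\not\subseteq\Supp G$. Equivalently, the sections which
define $Z$ belong to $\res_SH^0(X,L)$.

Every lifting statement below comes from the following standard consequence
of vanishing; compare \cite[Lemma 3.2]{CL12a}.

\begin{lemma}\label{l_lift}
Let $\Theta\ge0$ be a $\Q$-divisor such that $S\not\subseteq\Supp\Theta$ and
$L-K_X-S-\Theta$ is ample. Let $Z\in|L_{|S}|$, and assume that
$\Theta_{|S}\le Z+\Phi$ for some klt pair $(S,\Phi)$.

Then $Z$ lifts.
\end{lemma}
\begin{proof}
Let $f\colon Y\to X$ be a log resolution of $(X,S+\Theta)$, let $T$ be the
strict transform of $S$, and let $g=f_{|T}$. Write
$K_Y+T+C=f^*(K_X+S+\Theta)$ and $M=f^*L-\lfloor C\rfloor$. The divisor
\[
M-T-K_Y-(C-\lfloor C\rfloor)=f^*(L-K_X-S-\Theta)
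\]
is nef and big. So $H^1(Y,M-T)=0$ by Theorem \ref{t_kv}, and every member of
$|M_{|T}|$ lifts.

By adjunction, $K_T+C_{|T}=g^*(K_S+\Theta_{|S})$. Hence
$C_{|T}\le g^*Z+\Phi_T$, and as $(S,\Phi)$ is klt,
$\lfloor C\rfloor_{|T}=\lfloor C_{|T}\rfloor\le g^*Z$. Therefore
$g^*Z-\lfloor C\rfloor_{|T}$ lifts to some $G'\in|M|$. Since
$G'+\lfloor C\rfloor\sim f^*L$, we have $G'+\lfloor C\rfloor=f^*G$, where
$G=f_*G'+\lfloor\Theta\rfloor\in|L|$. Restricting to $T$ gives $G_{|S}=Z$.
\end{proof}

\begin{setup}\label{setup}
Let $\Omega$ be a reduced snc divisor on $X$ with a component $S$. Let $A$ be
a nef $\Q$-divisor, and let $B,F\ge0$ be $\Q$-divisors supported on
$\Omega-S$. Assume that $A-F$ is ample, that $\lfloor B+F\rfloor=0$, and that
the components of $B$ are pairwise disjoint.
\end{setup}

\begin{theorem}[Hacon--M\textsuperscript{c}Kernan]\label{t_lifting}
In Setup \ref{setup}, let $D=K_X+S+A+B$. Let $m$ be a positive integer such
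that $mA$ and $mB$ are integral and $\res_SH^0(X,mD)\ne0$.

Then there is an integral divisor $E$ on $S$ with $0\le E\le mB_{|S}$ such
that
\[
\res_SH^0(X,mD)=H^0(S,mD_{|S}-E)
\]
as subspaces of $H^0(S,mD_{|S})$.
\end{theorem}
\begin{proof}
Let $G\in|mD|$ be general and put $E=mB_{|S}\wedge G_{|S}$. Every divisor
which lifts is at least $E$, by the generality of $G$. Conversely, fix
$Z\in|mD_{|S}|$ with $Z\ge E$. We must show that $Z$ lifts.

\smallskip\noindent\emph{Step 1.}
For $j\in\N$, put $l_j=\lceil j/m\rceil$ and
\begin{gather*}
L_j=j(K_X+S)+\lceil jB\rceil+l_jmA,\qquad
Z_j=\lceil\tfrac jmE\rceil+l_j(Z-E),\\
B_j=\lceil(j+1)B\rceil-\lceil jB\rceil .
\end{gather*}
Each $B_j$ is a reduced divisor supported on $B$. We have $L_{j+m}=L_j+mD$,
$Z_{j+m}=Z_j+Z$ and $B_{j+m}=B_j$. So conditions (b) and (c) below depend
only on $j$ modulo $m$, and there is an ample integral divisor $H$ such that:
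\begin{enumerate}[(a)]
\item every member of $|H_{|S}|$ lifts;
\item $\Lambda_j=|(L_j+H)_{|S}-Z_j|$ is basepoint free for all $j$;
\item $L_j+H+B_j-jD$ is ample for all $j$.
\end{enumerate}

\smallskip\noindent\emph{Step 2.}
We claim that $Z_j+W$ lifts to $|L_j+H|$ for every $j$ and every
$W\in\Lambda_j$. For $j=0$ this is (a). Assume that it holds for $j$.

Write $B_{j|S}=P+Q$, where $P$ is the sum of those components along which $E$
and $mB_{|S}$ have the same multiplicity. Then $Z_{j+1}\ge Z_j+P$. Along each
component of $Q$, the divisors $E$ and $G_{|S}$ have the same multiplicity.
As $Z_j\ge\frac jmE$, the divisor
\[
N=\big(\tfrac jmG_{|S}-Z_j\big)^+
\]
has no component in common with $Q$.

The divisor $Q$ is smooth, because the components of $B$ are disjoint. So on
a log resolution $S'$ of $(S,Q+N)$, the divisor $Q_{S'}$ has positive
coefficients only along the strict transform of $Q$, where the pullback of
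$N$ has coefficient $0$. Hence $(S,(1-\varepsilon)Q+\varepsilon N)$ is klt
for a small rational $\varepsilon>0$. For a general $W\in\Lambda_j$, put
\[
\Phi=(1-\varepsilon)(Q+W)+\varepsilon N .
\]
Then $(S,\Phi)$ is klt. Lift $Z_j+W$ to $\Upsilon\in|L_j+H|$, and let
\[
\Theta=(1-\varepsilon)(\Upsilon+B_j)+\varepsilon\tfrac jmG .
\]
The divisor
\[
L_{j+1}+H-K_X-S-\Theta\sim_\Q\varepsilon(L_j+H+B_j-jD)+(l_{j+1}-l_j)mA
\]
is ample by (c), and
\[
\Theta_{|S}\le(1-\varepsilon)(Z_j+W+P+Q)+\varepsilon(Z_j+N)\le Z_{j+1}+\Phi .
\]
Lemma \ref{l_lift} now gives the claim for $j+1$.

\smallskip\noindent\emph{Step 3.}
Fix $W\in|H_{|S}|$. By the claim for $j=lm$, the divisor $lZ+W$ lifts to some
$\Upsilon_l\in|lmD+H|$ for every $l\ge1$. Let
$\Theta=B+F+\frac{m-1}{lm}\Upsilon_l$. Then
\[
mD-K_X-S-\Theta\sim_\Q A-F-\tfrac{m-1}{lm}H
\]
and
\[
\Theta_{|S}\le Z+(B+F)_{|S}+\tfrac1lW .
\]
For $l\gg0$, the first divisor is ample and $(S,(B+F)_{|S}+\frac1lW)$ is klt.
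So $Z$ lifts by Lemma \ref{l_lift}.
\end{proof}

\section{The restricted ring is finitely generated}\label{s_restricted}

Theorem \ref{t_lifting} serves only to show that the restricted ring is
spanned by monomials. In particular, we do not need to know how the divisor
$E$ varies with the degree.

\begin{theorem}\label{t_AC}
Theorem \ref{t_A}$_{n-1}$ implies Theorem \ref{t_C}$_n$.
\end{theorem}
\begin{proof}
\emph{Step 1.} We first pass to Setup \ref{setup}. Each $L_i$ is a multiple
of a divisor $D_i=K_X+S+A_i+B_i$, where $A_i$ is ample, $B_i$ is supported on
$\Omega-S$, and $\lfloor B_i\rfloor=0$. Apply Lemma \ref{l_disjoint} to the
coefficientwise maximum $B$ of the $B_i$, and let $T=f^*S$. Then
$(B_i)_Y^+\le B_Y^+$ and
\[
K_Y+T+f^*A_i+(B_i)_Y^+=f^*D_i+(B_i)_Y^- .
\]
Choose an exceptional $F\ge0$ such that all $f^*A_i-F$ are ample and
$\lfloor B_Y^++F\rfloor=0$. By Remark \ref{r_rings} we may replace
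$X,S,A_i,B_i$ by $Y,T,f^*A_i,(B_i)_Y^+$, and assume that
\[
L_i=m(K_X+S+A_i+B_i),
\]
where $m$ is a positive integer and all $mA_i$ and $mB_i$ are integral. We
replace $\Omega$ by the support of $S+F+\sum B_i$. For $d\in\N^k\setminus\{0\}$
put $\bar A_d=A(d)/|d|$ and $\bar B_d=B(d)/|d|$. Then
\[
L(d)=m|d|\,(K_X+S+\bar A_d+\bar B_d),
\]
and $\bar A_d$, $\bar B_d$, $F$ are as in Setup \ref{setup}. Denote the
restricted ring by $R$.

\smallskip\noindent\emph{Step 2.} We show that $R$ is spanned by monomials.
Let $\Lambda$ be the monoid of pairs $(d,E)$, where $d\in\N^k$ and $E$ is an
integral divisor on $S$ with $0\le E\le mB(d)_{|S}$. It is finitely generated
by Gordan's lemma. If $(d,E)\in\Lambda$ is nonzero, then $d\ne0$ and
\[
\tfrac1{m|d|}\big(L(d)_{|S}-E\big)\sim_\Q
K_S+(\bar A_d-F)_{|S}+\big((\bar B_d+F)_{|S}-\tfrac1{m|d|}E\big)
\]
is $(\Omega-S)_{|S}$-adjoint. By Theorem \ref{t_A}$_{n-1}$ and Remark
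\ref{r_rings}, the ring
\[
\widetilde R=\bigoplus_{(d,E)\in\Lambda}H^0(S,L(d)_{|S}-E)
\]
is generated by finitely many nonzero homogeneous elements $s_1,\dots,s_\ell$
of nonzero degree. Regard $s_j$ as a section of $L(e_j)_{|S}$, where
$e_j\in\N^k\setminus\{0\}$, and let $Z_j\in|L(e_j)_{|S}|$ be its divisor of
zeros. For $a\in\N^\ell$, the monomial $s^a=\prod s_j^{a_j}$ is a section of
$L(e(a))_{|S}$ with divisor $Z(a)$, where $e(a)=\sum a_je_j$. Since $R$ is a
ring,
\[
\mathcal M=\{a\in\N^\ell\mid s^a\in R_{e(a)}\}
\]
is a monoid.

By Theorem \ref{t_lifting}, every nonzero graded piece of $R$ is one of the
graded pieces of $\widetilde R$. It is therefore spanned by the monomials
that it contains. So $R$ is spanned by the $s^a$ with $a\in\mathcal M$, and
it remains to prove that $\mathcal M$ is finitely generated.

\smallskip\noindent\emph{Step 3.} We check the hypothesis of Lemma
\ref{l_monoid}. Choose a rational $0<\varepsilon<1$ such that, for all $i$
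and all $u\in\Q^\ell$ with $\|u\|<\varepsilon$,
\[
A_i-F+L(e(u))\ \text{ is ample}\quad\text{and}\quad
\textstyle\big(S,(B_i+F)_{|S}+\varepsilon\sum_jZ_j\big)\ \text{ is klt}.
\]
By convexity, the same holds with any $\bar A_d,\bar B_d$ in place of
$A_i,B_i$.

Let $0\ne a\in\N^\ell$, $c\in\mathcal M$ and $t\in\Q_+$ satisfy
$\|a-tc\|<\varepsilon$. Put $d=e(a)$ and $\lambda=1-\frac1{m|d|}\in[0,1)$.
Lift $Z(c)$ to $G\in|L(e(c))|$, and let
\[
\Theta=\bar B_d+F+\lambda tG .
\]
Since $L(d)=K_X+S+\bar A_d+\bar B_d+\lambda L(d)$, the divisor
\[
L(d)-K_X-S-\Theta\sim_\Q\bar A_d-F+\lambda L(e(a-tc))
\]
is ample. Moreover,
\[
\textstyle\Theta_{|S}\le(\bar B_d+F)_{|S}+Z(tc)
\le Z(a)+(\bar B_d+F)_{|S}+\varepsilon\sum_jZ_j .
\]
By Lemma \ref{l_lift} the divisor $Z(a)$ lifts, that is, $a\in\mathcal M$.
\end{proof}

\begin{corollary}\label{c_cone}
Assume Theorem \ref{t_C}$_n$. Let $\mathcal P$ be the convex hull of finitely
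many $(\Omega,S)$-adjoint divisors on a variety $X$ of dimension $n$.

Then there is a cone, spanned by finitely many $\Q$-effective divisors, which
contains every $\Q$-divisor $D\in\mathcal P$ such that $D\sim_\Q G$ for some
$G\ge0$ with $S\not\subseteq\Supp G$.
\end{corollary}
\begin{proof}
Let $L_1,\dots,L_k$ be integral positive multiples of the given divisors. Let
$e_1,\dots,e_\ell$ be the degrees of nonzero homogeneous generators of
$R=\res_SR(X;L_1,\dots,L_k)$. The divisors $L(e_j)$ are $\Q$-effective. If
$D$ is as in the statement, then a positive multiple of $D$ equals $L(d)$ for
some $d$ with $R_d\ne0$, and such a $d$ lies in $\sum\N e_j$.
\end{proof}

\section{Effective non-vanishing}\label{s_effective}

We prove Theorem \ref{t_B} by working near one pseudo-effective divisor
$D_0$. If $D_0\equiv N_\sigma(D_0)$, then no other extreme point of
$\mathcal E$ lies nearby, and Lemma \ref{l_numerical} provides the sections.
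Otherwise we find a divisor with a point of high multiplicity, and use it to
move every nearby $\Q$-effective divisor into one of finitely many cones
given by Corollary \ref{c_cone}. As these cones are closed, the
pseudo-effective divisors come along.

The first lemma is Shokurov's argument; compare \cite[Lemma 5.1]{CL12a}.

\begin{lemma}\label{l_numerical}
Let $D$ be an $\Omega$-adjoint divisor which is numerically equivalent to a
$\Q$-divisor $N\ge0$.

Then $D$ is $\Q$-effective.
\end{lemma}
\begin{proof}
Write $D=K_X+A+B$ with $A$ ample and $(X,B)$ klt, and choose $m\ge1$ with
$mD$ and $mN$ integral. Let $f\colon Y\to X$ be a log resolution of
$(X,B+N)$, and let $C=B_Y+(m-1)f^*N$. The divisors
\[
M=f^*(mD)-\lfloor C\rfloor\qquad\text{and}\qquad M'=f^*(mN)-\lfloor C\rfloor
\]
are both numerically equivalent to $K_Y+(C-\lfloor C\rfloor)+f^*A$. Theorem
\ref{t_kv} and Riemann--Roch give $h^0(M)=\chi(M)=\chi(M')=h^0(M')$. Now
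$M'\ge0$, because $C\le B_Y+f^*(mN)$ and $\lfloor B_Y\rfloor\le0$. Hence
$|M|\ne\emptyset$, and since $f_*M\le mD$, also $|mD|\ne\emptyset$.
\end{proof}

The next lemma takes the place of \cite[Theorem V.1.11]{Nak04}, which is used
in \cite{CL12a}.

\begin{lemma}\label{l_mult}
Let $D$ be a pseudo-effective $\R$-divisor on a variety $X$ of dimension $n$,
with $D\not\equiv N_\sigma(D)$. Let $A$ be an ample $\Q$-divisor and let
$x\in X$.

Then there are an integer $t>0$ and a $\Q$-divisor $F\ge0$ such that
$\mult_xF>n$ and $tD+2A-F$ is ample.
\end{lemma}
\begin{proof}
A nonzero pseudo-effective class has positive degree with respect to $A$, so
we can choose $t$ with $t(D-N_\sigma(D))\cdot A^{n-1}>n^n$. Choose an ample
$\R$-divisor $A'$ such that $A-A'$ is ample and $D'=tD+A'$ is a $\Q$-divisor.
Then $D'$ is big, and $(D'-N_\sigma(D'))\cdot A^{n-1}>n^n$ by Lemma
\ref{l_sigma}(iii). So for sufficiently divisible $m$, the mobile part $M$ of
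$|mD'|$ satisfies $\frac1mM\cdot A^{n-1}>n^n$. Let $\pi\colon X'\to X$
resolve the base locus of $|M|$, and let $M'$ be the basepoint free part of
$|\pi^*M|$. As $M'$ and $\pi^*A$ are nef,
\[
\vol(D'+A)\ge\big(\tfrac1mM'+\pi^*A\big)^n\ge\tfrac1mM\cdot A^{n-1}>n^n .
\]
Thus $h^0(X,q(D'+A))>\binom{qn+n}{n}$ for large and divisible $q$, and some
member of $|q(D'+A)|$ has multiplicity greater than $qn$ at $x$. Divide it by
$q$ to obtain $F$. Then $tD+2A-F\equiv A-A'$ is ample.
\end{proof}

\begin{lemma}\label{l_local}
Assume Theorem \ref{t_C}$_n$. Let $(X,B)$ be a klt pair of dimension $n$. Let
$V\subseteq\Div_\R(X)$ be a subspace which is spanned by finitely many prime
divisors and contains an ample divisor. Let $D_0\in V$ be pseudo-effective,
with $D_0-K_X-B$ ample and $D_0\not\equiv N_\sigma(D_0)$.

Then there is a cone $\mathcal K\subseteq\Div_\R(X)$, spanned by finitely
many $\Q$-effective divisors, which contains every pseudo-effective $D\in V$
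sufficiently close to $D_0$.
\end{lemma}
\begin{proof}
\emph{Step 1.} For each of the countably many $\Q$-effective $D\in V$, fix a
$\Q$-divisor $G_D\ge0$ with $G_D\sim_\Q D$. Choose a point $x\in X$ outside
the supports of all the $G_D$. Apply Lemma \ref{l_mult} to $D_0$, with $A$ so
small that $D_0-K_X-B-2A$ is ample. We get $t$ and $F$ such that $\mult_xF>n$
and $(1+t)D_0-K_X-B-F$ is ample.

Let $f\colon Y\to X$ be a log resolution of $(X,B+F)$ which begins by blowing
up $x$, and let $P\subseteq Y$ be the prime divisor given by that blow-up (if
$n=1$, then $P=x$). Let $\Omega$ be the reduced snc divisor with support
$\Exc f\cup f^{-1}(\Supp(B+F))$. For $s\in[0,1]$ put
\[
\Delta_s=B_Y+H+sf^*F,
\]
where $H\ge0$ is a small exceptional $\Q$-divisor. Then $\mult_P\Delta_1>1$.
We choose $H$ so that the coefficients of $\Delta_0$ are smaller than $1$,
and so that
\begin{equation}\label{e_ample}
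(1+st)f^*D-K_Y-\Delta_s\quad\text{is ample}
\end{equation}
for $D=D_0$ and $s\in\{0,1\}$. Then \eqref{e_ample} holds for $s\in\{0,1\}$
and for all $D$ in a rational polytope $U\subseteq V$ which has $D_0$ in its
interior.

\smallskip\noindent\emph{Step 2.} For each component $S$ of $\Omega$,
consider the divisors
\begin{equation}\label{e_family}
(1+st)f^*D-\Delta_s+\Theta,\qquad\text{where }s\in[0,1],\ D\in U,\
S\le\Theta\le\Omega .
\end{equation}
This expression is affine in each of $s$, $D$ and $\Theta$ separately. So all
these divisors lie in the convex hull of the finitely many for which
$s\in\{0,1\}$, $D$ is a vertex of $U$ and $\Theta$ is reduced. The latter are
$(\Omega,S)$-adjoint by \eqref{e_ample}. Let $\mathcal K_S$ be the cone which
Corollary \ref{c_cone} attaches to their convex hull. Let $\mathcal K$ be
spanned by all the cones $f_*\mathcal K_S$ and by the components of $B+F$.

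\smallskip\noindent\emph{Step 3.} We show that $\mathcal K$ contains every
$\Q$-effective $D\in U$. Put
\[
C_s=\Delta_s-(1+st)f^*G_D .
\]
The coefficients of $C_0$ are smaller than $1$, whereas
$\mult_PC_1=\mult_P\Delta_1>1$ by the choice of $x$. Let $s\in(0,1)$ be the
least value for which some prime divisor $S$ has coefficient $1$ in $C_s$.
Then $s$ is rational. The divisor $\Theta=C_s^+$ satisfies
$\Theta\le\Delta_s^+$, and hence $S\le\Theta\le\Omega$. The corresponding
divisor in \eqref{e_family} is
\[
D'=(1+st)f^*D-\Delta_s+\Theta\sim_\Q C_s^-,
\]
and $S$ is not a component of $C_s^-$. So $D'\in\mathcal K_S$. Finally,
\[
(1+st)D=f_*D'+(B+sF-f_*\Theta)
\]
and $0\le f_*\Theta\le B+sF$. Therefore $D\in\mathcal K$.

Every pseudo-effective divisor in the interior of $U$ is a limit of big
$\Q$-divisors in $U$. Since $\mathcal K$ is closed, the lemma follows.
\end{proof}

\begin{theorem}\label{t_CB}
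Theorem \ref{t_C}$_n$ implies Theorem \ref{t_B}$_n$.
\end{theorem}
\begin{proof}
The set $\mathcal E$ is a compact convex subset of the simplex
$\mathcal T=\{\tau\in\R^k_+\mid|\tau|=1\}$. Call a rational polytope
$\mathcal Q\subseteq\mathcal T$ \emph{good} if $D(\tau)$ is $\Q$-effective
for all rational $\tau\in\mathcal Q$. A good polytope is contained in
$\mathcal E$.

We claim that for every $\tau_0\in\mathcal E$, some good polytope contains
all the extreme points of $\mathcal E$ near $\tau_0$. These points are then
vertices of that polytope. By compactness, $\mathcal E$ has finitely many
extreme points, they are rational, and the corresponding divisors are
$\Q$-effective. So the claim implies the theorem. Put $D_0=D(\tau_0)$ and
$N=N_\sigma(D_0)$.

Suppose first that $D_0\not\equiv N$. Choose $B_i$ supported on $\Omega$ with
$\lfloor B_i\rfloor=0$ and $D_i-K_X-B_i$ ample. If $B=B(\tau)$ for a rational
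$\tau\in\mathcal T$ close to $\tau_0$, then $(X,B)$ is klt and $D_0-K_X-B$ is
ample. Apply Lemma \ref{l_local} with a space $V$ containing all the $D_i$.
The polytope $\{\tau\in\mathcal T\mid D(\tau)\in\mathcal K\}$ is good, and it
contains all the points of $\mathcal E$ near $\tau_0$.

Suppose now that $D_0\equiv N$. Let $\mathcal Q$ be the set of
$\tau\in\mathcal T$ for which the numerical class of $D(\tau)$ lies in the
cone spanned by the classes of the components of $N$. This is a rational
polytope containing $\tau_0$, and it is good by Lemma \ref{l_numerical}. Let
$\tau\in\mathcal E$ be close to $\tau_0$. Then $2\tau-\tau_0\in\mathcal T$,
and $N_\sigma(D(\tau))\ge\frac12N$ by Lemma \ref{l_sigma}(ii). Hence
\[
D(2\tau-\tau_0)\equiv2D(\tau)-N
\]
is pseudo-effective by Lemma \ref{l_sigma}(i). So $\tau$ is the midpoint of
the points $\tau_0$ and $2\tau-\tau_0$ of $\mathcal E$, and it can be extreme
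only if $\tau=\tau_0\in\mathcal Q$.
\end{proof}

\section{Finite generation}\label{s_finite}

It remains to recover an adjoint ring from its restrictions. Following
Lazi\'c, we enlarge the cone of degrees until each of its rays carries a
boundary with a component of coefficient one.

\begin{theorem}\label{t_BCA}
Theorems \ref{t_B}$_n$ and \ref{t_C}$_n$ imply Theorem \ref{t_A}$_n$.
\end{theorem}
\begin{proof}
\emph{Step 1.} If $\mathcal E$ is empty, the ring is $\mathbb C$. Otherwise,
the degrees of its nonzero pieces lie in the monoid $\N^k\cap\R_+\mathcal E$.
By Theorem \ref{t_B}$_n$ and Gordan's lemma, this monoid has finitely many
nonzero generators $e_j$, and the divisors $D(e_j)/|e_j|$ are $\Q$-effective
and $\Omega$-adjoint. By Remark \ref{r_rings} we may therefore assume that
all $D_i\ge0$. Passing to a log resolution of $(X,\Omega+\sum D_i)$ and using
Lemma \ref{l_pullback}, we may also assume that the $D_i$ are supported on
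$\Omega=S_1+\dots+S_p$. Fix $\delta>0$ and $\Q$-divisors
$0\le B_i\le(1-\delta)\Omega$ with $D_i-K_X-B_i$ ample.

\smallskip\noindent\emph{Step 2.} Call $(d,E)$ \emph{admissible} if
$d\in\R^k_+$, $E\ge0$ is an $\R$-divisor, and
\begin{equation}\label{e_adm}
B(d)+E\le|d|\,\Omega .
\end{equation}
Let $\mathcal C$ be the set of divisors $D(d)+E$ with $(d,E)$ admissible. Let
$\mathcal C_j$ be the subset given by those pairs for which equality holds in
\eqref{e_adm} along $S_j$. These are rational polyhedral cones in
$\sum\R_+S_j$, and $\mathcal C$ contains every $D_i$. Write $\deg G$ for the
sum of the coefficients of $G$. We need three properties of these cones.

(a) \emph{Every nonzero $G\in\mathcal C$ lies in some $\mathcal C_j$.} Write
$G=D(d)+E$ with $(d,E)$ admissible. The pairs
$(\lambda d,E+(1-\lambda)D(d))$ with $0\le\lambda\le1$ all represent $G$.
Such a pair is admissible for $\lambda=1$, but not for $\lambda=0$. At the
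least admissible $\lambda$, equality holds in \eqref{e_adm} along some $S_j$.

(b) \emph{There is $\mu>0$ such that $G-S_j\in\mathcal C$ whenever
$G\in\mathcal C_j$ and $\deg G\ge\mu$.} Write $G=D(d)+E$ with equality along
$S_j$, so that $\mult_{S_j}E\ge\delta|d|$. By \eqref{e_adm},
$\deg G\le(p+\max_i\deg D_i)|d|$. So if $\deg G$ is large, then $E\ge S_j$
and $(d,E-S_j)$ is admissible.

(c) \emph{The ring
$R_j=\bigoplus_{G\in\mathcal C_j\cap\Div(X)}\res_{S_j}H^0(X,G)$ is finitely
generated.} A nonzero integral $G\in\mathcal C_j$ is represented by a
rational admissible pair $(d,E)$ with equality along $S_j$, and $d\neq0$.
Then $G/|d|$ is $(\Omega,S_j)$-adjoint, with the boundary $(B(d)+E)/|d|$. Now
apply Gordan's lemma, Theorem \ref{t_C}$_n$ and Remark \ref{r_rings}.

\smallskip\noindent\emph{Step 3.} Let $R'$ be the graded subalgebra of
$R(X;S_1,\dots,S_p)$ generated by the following finitely many elements:
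\begin{itemize}
\item a section $\sigma_j\in H^0(X,S_j)$ with divisor $S_j$, for each $j$;
\item homogeneous lifts of homogeneous generators of each $R_j$;
\item a basis of $H^0(X,G)$, for each integral $G\in\mathcal C$ with
$\deg G<\mu$.
\end{itemize}
We show by induction on $\deg G$ that $H^0(X,G)\subseteq R'$ for every
integral $G\in\mathcal C$. We may assume that $\deg G\ge\mu$, and then
$G\in\mathcal C_j$ for some $j$ by (a). Given $\chi\in H^0(X,G)$, some
element of $R'$ of degree $G$ has the same restriction to $S_j$. The
difference of the two lies in $\sigma_j\cdot H^0(X,G-S_j)$, which is
contained in $R'$ by (b) and induction. So $\chi\in R'$.

Choose $q\ge1$ such that all $qD_i$ are integral. Then
$R(X;qD_1,\dots,qD_k)=\bigoplus_{d\in\N^k}R'_{qD(d)}$, and the theorem
follows from both parts of Lemma \ref{l_graded}.
\end{proof}

In dimension zero, the ring in Theorem \ref{t_A} is a polynomial ring.
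Theorems \ref{t_AC}, \ref{t_CB} and \ref{t_BCA} therefore prove Theorems
\ref{t_A}, \ref{t_B} and \ref{t_C} in every dimension.

\begin{proof}[Proof of Theorem \ref{t_main}]
If $K_X+\Delta$ is not $\Q$-effective, the ring is $\mathbb C$. Otherwise, by
Theorem \ref{t_fm} and Remark \ref{r_rings}, it suffices to treat a klt pair
$(X,\Delta)$ with $K_X+\Delta$ big. Write $K_X+\Delta\sim_\Q A+G$ with $A$
ample and $G\ge0$. Choose a rational $\varepsilon>0$ such that $(X,B)$ is klt
for $B=\Delta+\varepsilon G$, and let $D=(1+\varepsilon)(K_X+\Delta)$. Then
$D-K_X-B\sim_\Q\varepsilon A$ is ample. By Lemma \ref{l_pullback}, there are
a log resolution $f\colon Y\to X$ and an exceptional $E\ge0$ such that
$f^*D+E$ is $\Omega$-adjoint for some $\Omega$. The ring $R(Y,f^*D+E)$ is
finitely generated by Theorem \ref{t_A}, and hence so is $R(X,K_X+\Delta)$ by
Remark \ref{r_rings}.
\end{proof}

\end{document}
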